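\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\title{Proper actions of products of Baumslag--Solitar groups\\ on contractible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}[thm]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\G{\Gamma}
\def\tK{\widetilde K}
\def\obdim{\operatorname{obdim}}
\def\updim{\operatorname{updim}}
\def\actdim{\operatorname{actdim}}
\def\Map{\operatorname{Map}}

\begin{document}
\maketitle

\begin{abstract}
The $k$-th power of the Baumslag--Solitar group $BS(p,q)$, $1\le p<q$, acts
properly discontinuously on a contractible manifold of dimension $4k$. We
prove that

1) if $p>1$ and $p,q$ have different 2-adic valuations, then no smaller
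dimension is possible, and

2) in all other cases the smallest possible dimension is $3k$ or $3k+1$.

We also show that the action dimension of a torsion-free group can exceed its
uniformly proper dimension, and even the action dimension of a subgroup of
finite index, by an arbitrarily large amount. This answers questions of
Bestvina, Kapovich and Kleiner.
\end{abstract}

\section{Introduction}

Let $\G$ be a finitely generated group. Its {\it action dimension}
$\actdim\G$ is the least dimension of a contractible manifold on which $\G$
acts properly discontinuously. If there is a finite $K(\G,1)$ of dimension $d$
then $\actdim\G\le 2d$, as one sees by immersing the complex in $\R^{2d}$ and
thickening it. Lower bounds come from the inequalities
$$\obdim\G\le\updim\G\le\actdim\G$$
of Bestvina, Kapovich and Kleiner \cite{bkk}. The obstructor dimension $\obdim$
measures van Kampen's embedding obstruction at infinity. The uniformly proper
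dimension $\updim$ is defined using uniformly proper embeddings in place of
actions. Both are quasi-isometry invariants. Bestvina and Feighn \cite{bf}
showed that the three numbers agree for lattices in connected semi-simple Lie
groups. They need not agree for the Baumslag--Solitar groups
$$BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle,\qquad 1\le p<q.$$
For instance, $BS(1,2)$ has $\updim=3$ and $\actdim=4$ \cite{bkk}.

Let $\nu$ denote the 2-adic valuation, and call $BS(p,q)$ {\it twisted} if
$p>1$ and $\nu(p)\ne\nu(q)$. Our main result is the following.

\begin{thm}\label{main}
Let $\G$ be a subgroup of finite index in a product of $k\ge1$ groups
$BS(p_i,q_i)$, $1\le p_i<q_i$, of which exactly $j$ are twisted. If $j\ge1$
then
$$\actdim\G=3k+j.$$
If $j=0$ then $3k\le\actdim\G\le 3k+1$.
\end{thm}

Thus $BS(2,3)^k$ and all its subgroups of finite index need dimension $4k$. On
the other hand, $BS(3,5)^k$ acts in dimension $3k+1$, although the two groups
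are quasi-isometric by a theorem of Whyte \cite{whyte}. The group $BS(1,2)^k$
also acts in dimension $3k+1$, although each factor needs dimension 4. A gap of
the same size occurs within a single commensurability class.

\begin{thm}\label{hyp}
There are a torsion-free hyperbolic group $G$ and a subgroup $G'$ of index 8
such that $\actdim G^k=4k$ and $\actdim (G')^k=3k$ for all $k$. In particular,
$\actdim G^k-\updim G^k\ge k$.
\end{thm}

Bestvina, Kapovich and Kleiner asked whether $\actdim-\updim$ can be
arbitrarily large, and in particular whether a product of $k$
Baumslag--Solitar groups has action dimension $4k$ (see \cite{bkk} and
\cite{schreve}). The two theorems answer both questions. Torsion-free
hyperbolic groups with $\updim=3$ and $\actdim=4$ were found by Kapovich and
Kleiner \cite{kk} and by Hruska, Stark and Tran \cite{hst}, and our $G$ is a
group of this kind. The closest earlier result is due to Schreve
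\cite{schreve}. He introduced an equivariant version of the obstructor
dimension and proved that the $k$-th powers of certain such groups have
$\actdim\ge 3k+1$. As far as we know, no torsion-free group was known to have a
gap larger than 1.

Our lower bounds follow the strategy of \cite{bf}. There one takes a join of
spheres, some with an extra point added, and maps its cone to the group so that
the cones on disjoint simplices diverge. The case we need is the cone on
$S^0*S^0_+$, which is the product of a line and a tripod. It accounts for three
dimensions in each factor. A single cone can never detect more than $\updim$,
so we use a family of cones parametrized by a torus in $K(\G,1)$. If a cone
travels around a null-homologous loop and returns with two legs of the tripod
exchanged, it accounts for a fourth dimension. These extra dimensions add up in
products.

The upper bounds come from a converse to the van Kampen obstruction.
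Throughout, $K$ is a finite connected aspherical simplicial complex and
$\G=\pi_1K$. The universal cover $\tK$ carries an invariant path metric. Set
$$P=(\tK\times\tK)/\G,$$
where $\G$ acts diagonally. Then $P$ is a covering space of $K\times K$, and
the distance between the two coordinates is a proper function on $P$. Let
$\tau:P\to P$ exchange the coordinates. Since $\G$ is torsion-free, the fixed
set of $\tau$ is the image $\Delta\cong K$ of the diagonal. A vector-valued map
$s$ is {\it odd} if $s\tau=-s$. An {\it $n$-barrier} for $K$ is a continuous
odd map $s:U\to\R^n$, defined on a $\tau$-invariant open neighborhood $U$ of
$\Delta$ in $P$, whose zero set is compact.

\begin{thm}\label{barrier}
Suppose that $\dim K\le d$, where $d\ge3$, and that $2n\ge 3d+2$. If $K$ has an
$n$-barrier, then $\actdim\G\le n$.
\end{thm}

\begin{example}\label{basic}
A locally injective map $f:K\to\R^n$ gives the $n$-barrier $f(x)-f(y)$ on a
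small neighborhood of $\Delta$. So by general position every 2-dimensional $K$
has a 4-barrier. An $n$-barrier is also an $(n+1)$-barrier. If $s_i$ is an
$n_i$-barrier for $K_i$, then $s_1\times s_2$ is an $(n_1+n_2)$-barrier for
$K_1\times K_2$.
\end{example}

Theorem \ref{barrier} is modeled on the deleted product theorems of Haefliger,
Weber \cite{weber} and Harris \cite{harris}; see \cite{skopenkov} for an
account and \cite{cw} for embeddings up to homotopy type. The difference is
that a barrier may vanish on an arbitrarily large compact set. We need this
freedom for $BS(1,2)$.

Section \ref{s:bu} contains the general lower bound. We apply it to
Baumslag--Solitar groups in Section \ref{s:twisted} and prove Theorem \ref{hyp}
in Section \ref{s:hyp}. In Section \ref{s:untwisted} we construct barriers and
reduce Theorem \ref{main} to Theorem \ref{barrier}, whose proof occupies the
last two sections.

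\section{A Borsuk--Ulam lemma}\label{s:bu}

Cohomology has coefficients in $\Z_2=\Z/2$. An {\it obstructor bundle} for $K$
consists of a real vector bundle $\xi$ of rank $r\ge1$ over a closed connected
manifold $B$ and a proper map $\Psi:\xi\to P$ such that
\begin{itemize}
\item $\Psi(-v)=\tau\Psi(v)$, and
\item the restriction $\psi:B\to\Delta=K$ of $\Psi$ to the zero section induces
the zero map on $H^i$ for all $i>0$.
\end{itemize}
Let $\bar w(\xi)$ be the inverse of the total Stiefel--Whitney class of $\xi$.
The {\it weight} of the obstructor bundle is $r+j$, where $j$ is the largest
integer with $\bar w_j(\xi)\ne0$.

The next proof combines the argument of \cite{bkk} with the standard Euler
class proof of the parametrized Borsuk--Ulam theorem (compare \cite{dold}).

\begin{lemma}\label{bu}
If $K$ has an obstructor bundle of weight $m$, then $\actdim\G\ge m$.
\end{lemma}

\begin{proof}
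Let $\G$ act properly discontinuously, hence freely, on a contractible
$n$-manifold $W$, which we may assume has no boundary. The complement $X$ of
the diagonal in $W\times W$ has the homology of $S^{n-1}$, and $\G\times\Z_2$
acts on it freely and properly. The classifying map
$$X/(\G\times\Z_2)\to K\times\R P^\infty$$
has homotopy fiber $X$. It therefore has a Gysin sequence and an Euler class
$$e=c_0u^n+c_1u^{n-1}+\cdots+c_n,\qquad c_i\in H^i(K),$$
where $u$ generates $H^1(\R P^\infty)$. The class $e$ pulls back to zero on
$X/(\G\times\Z_2)$. We have $c_0=1$, since otherwise the Gysin sequence over
$\R P^\infty$ would embed $H^*(\R P^\infty)$ in the cohomology of the
finite-dimensional manifold $X/\Z_2$.

Choose an equivariant map $f:\tK\to W$. The action on $\tK$ is cocompact and
the action on $W$ is proper, so $f(x)\ne f(y)$ whenever $x$ and $y$ are far
enough apart. Since $\Psi$ is proper, its restriction to a sphere bundle $S$ of
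large radius, followed by $f\times f$, induces a map
$${\mathbb P}(\xi)=S/{\pm}\longrightarrow X/(\G\times\Z_2).$$
The homotopy $v\mapsto \lambda v$, $0\le\lambda\le1$, commutes with $-1$.
Lifting it to the $\G$-cover of $\xi$ induced by $\Psi$, we see that the
composition ${\mathbb P}(\xi)\to K\times\R P^\infty$ has first component
homotopic to ${\mathbb P}(\xi)\to B\overset{\psi}\to K$. Its second component
classifies the double cover $S\to{\mathbb P}(\xi)$. Thus $c_1,\dots,c_n$ pull
back to zero, and so $u^n=0$ in $H^*({\mathbb P}(\xi))$.

Integration over the fiber of ${\mathbb P}(\xi)\to B$ takes $u^{r-1+j}$ to
$\bar w_j(\xi)\ne0$. Hence $n\ge r+j$.
\end{proof}

\begin{lemma}\label{product}
If $K_i$ has an obstructor bundle of weight $m_i$ for $i=1,2$, then
$K_1\times K_2$ has one of weight $m_1+m_2$.
\end{lemma}

\begin{proof}
Take $\Psi_1\times\Psi_2:\xi_1\times\xi_2\to P_1\times P_2=P$. Both the
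condition on $\psi_1\times\psi_2$ and the computation of the weight follow from
the K\"unneth formula, since
$\bar w(\xi_1\times\xi_2)=\bar w(\xi_1)\times\bar w(\xi_2)$.
\end{proof}

All our obstructor bundles come from the tripod $Y\subset\C$, the union of the
three rays from 0 through the cube roots of unity. Complex conjugation fixes
one leg of $Y$ and exchanges the other two.

\begin{lemma}\label{tripod}
Let $\iota:\R\times Y\to\tK$ be a proper map such that, for some $c>0$,
$$d(\iota(x,y),\iota(x',y'))\ge c\,|y-y'|\qquad\text{for all }x,x',y,y'.$$
\begin{enumerate}
\item $K$ has an obstructor bundle of weight 3.
\item Suppose in addition that some $b\in\G$ is trivial in $H_1(\G;\Z_2)$ and
satisfies $b\,\iota(x,y)=\iota(x+1,\bar y)$. Then $K$ has an obstructor bundle
of weight 4.
\end{enumerate}
\end{lemma}

\begin{proof}
The legs of $Y$ and $-Y$ cut $\C$ into six sectors of angle $\pi/3$. It follows
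that each $\zeta\in\C$ can be written uniquely as $y-y'$, where $y,y'\in Y$ do
not lie in the same open leg. Write $y=y(\zeta)$. This function is continuous,
commutes with conjugation, and satisfies $y(\zeta)-y(-\zeta)=\zeta$. For
$\lambda\in\R$ put $\lambda^\pm=\max(\pm\lambda,0)$, and define
$$\Psi(x,\lambda,\zeta)=\bigl(\iota(x+\lambda^+,y(\zeta)),\
\iota(x+\lambda^-,y(-\zeta))\bigr)\in\tK\times\tK.$$
Changing the sign of $(\lambda,\zeta)$ exchanges the two points.

Suppose that $x\in[0,1]$ and that the distance between the two points is
bounded. Then $\zeta$ is bounded. One of $\lambda^\pm$ is zero, so one of the
points lies in a fixed compact set, and therefore both do. Since $\iota$ is
proper, $\lambda$ is bounded.

Setting $x=0$ now gives an obstructor bundle of rank 3 over a point, which
proves (1). In case (2) we have
$\Psi(x+1,\lambda,\bar\zeta)=b\,\Psi(x,\lambda,\zeta)$. So $\Psi$ descends to a
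proper map $\xi\to P$, where $\xi$ is the sum of a trivial plane bundle and the
M\"obius bundle over $\R/\Z$. The zero section represents $b$, so it induces
zero on $H^1$. Finally, $\bar w_1(\xi)\neq0$.
\end{proof}

\section{$BS(2,3)$ and the other twisted groups}\label{s:twisted}

Let $G=BS(p,q)$. Let $T$ be its Bass--Serre tree, with edges of length 1, and
let $v_0$ be the vertex with stabilizer $\langle a\rangle$. There is a height
function $h:T\to\R$, isometric on edges, with $h(az)=h(z)$ and $h(tz)=h(z)+1$.
At $v_0$ there are $q$ upward edges, each with stabilizer
$\langle a^q\rangle$, and $p$ downward edges, each with stabilizer
$\langle a^p\rangle$. The element $a$ permutes each of these two sets
cyclically.

Let $G$ act on $\R$ by $a(x)=x+1$ and $t(x)=qx/p$. The diagonal action on
$$\tK=\R\times T$$
is free, proper and cocompact. The quotient $K$ is a circle with an annulus
attached by maps of degrees $p$ and $q$. Any three rays in $T$ that leave $v_0$
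along different edges form a copy of $Y$. Since the projection $\tK\to T$ is
Lipschitz, the inclusion $\R\times Y\subset\tK$ satisfies the hypothesis of
Lemma \ref{tripod}.

\begin{lemma}\label{ray}
If $p>1$, then every edge $e$ at $v_0$ is the first edge of a ray that is fixed
pointwise by the stabilizer of $e$.
\end{lemma}

\begin{proof}
At each vertex the upward edges all have the same stabilizer, and so do the
downward edges. There are at least two edges of each kind. So we can continue
$e$ to a ray that goes alternately up and down, and all edges of this ray have
the same stabilizer.
\end{proof}

Consider first $G=BS(2,3)$ and $b=a^3$. This element fixes the three upward
edges at $v_0$ and exchanges the two downward edges. By Lemma \ref{ray} there
are a ray $Y_0$ that starts upward and is fixed by $b$, and a ray $Y_1$ that
starts downward and is fixed by $b^2$. Then $b$ acts on $Y_0\cup Y_1\cup bY_1$
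as conjugation acts on $Y$. Moreover, $b=(tat^{-1})^2$ is trivial in
$H_1(G;\Z_2)$. The three lemmas of Section \ref{s:bu} now give
$\actdim BS(2,3)^k\ge4k$. The general case is similar.

\begin{lemma}\label{weights}
Let $G'$ be a normal subgroup of finite index in $G=BS(p,q)$. Then $\tK/G'$ has
an obstructor bundle of weight 3. If $G$ is twisted, it has one of weight 4.
\end{lemma}

\begin{proof}
The first statement is Lemma \ref{tripod}(1), since $T$ has valence
$p+q\ge3$. Suppose that $G$ is twisted. Write $\{p,q\}=\{m,m'\}$ with
$\nu(m)<\nu(m')$, let $\ell$ be the least common multiple of $p$ and $q$, and
put $b=a^{\ell/2}$. The number $\ell/2$ is divisible by $m$ but not by $m'$. So
$b$ fixes some edge at $v_0$ and moves another, while $b^2$ fixes all of them.
As above, Lemma \ref{ray} gives a tripod on which $b$ acts by conjugation. So
does every odd power of $b$.

Let $G''$ be the kernel of $G'\to H_1(G';\Z_2)$. It is normal and of finite
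index in $G$. If $o$ is the order of $a$ in $G/G''$, then the order of $a^m$
has valuation $\max(\nu(o)-\nu(m),0)$, and likewise for $m'$. The elements
$a^m$ and $a^{m'}$ are conjugate and $\nu(m)<\nu(m')$, so both valuations are
zero. Thus $a^m$ has odd order in $G/G''$, and so does its power $b$.

Replace $b$ by an odd power that lies in $G''$, and rescale $\R$ so that $b$
translates by 1. Now Lemma \ref{tripod}(2) applies to $G'$.
\end{proof}

\section{A hyperbolic group}\label{s:hyp}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $S$ and $S'$ be closed orientable hyperbolic surfaces of genus 2, with
separating simple closed geodesics $\alpha\subset S$ of length 1 and
$\alpha'\subset S'$ of length 2. Form $K$ by gluing $\alpha'$ to $\alpha$ by a
locally isometric double covering. Then $K$ is locally $CAT(-1)$, so
$$G=\pi_1K=\pi_1S*_{\alpha^2=\alpha'}\pi_1S'$$
is torsion-free and hyperbolic, and $\actdim G^k\le4k$.

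The axis of $\alpha$ in $\tK$ lies in one copy of $\widetilde S$ and in two
copies of $\widetilde S'$, and $\alpha$ exchanges the latter two. Choose
half-planes $H_0\subset\widetilde S$ and $H_1\subset\widetilde S'$ bounded by
the axis, and put $H_2=\alpha H_1$. The union of any two of the $H_i$ is a
convex hyperbolic plane. Use the projection to the axis and the distance from
the axis as coordinates on $H_0\cup H_1\cup H_2$. This gives a map $\iota$ as
in Lemma \ref{tripod}(2), with $b=\alpha$, which is null-homologous because it
separates $S$. By Lemmas \ref{bu} and \ref{product}, $\actdim G^k\ge4k$.

Write $\pi_1S=\langle x_1,y_1,x_2,y_2\mid[x_1,y_1]=[x_2,y_2]\rangle$ with
$\alpha=[x_1,y_1]$. Map $G$ onto the quaternion group of order 8 by sending
$x_1,x_2$ to $\mathbf i$, sending $y_1,y_2$ to $\mathbf j$, and killing
$\pi_1S'$. Let $G'$ be the kernel and $K'$ the corresponding cover of $K$.
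Since $\alpha$ maps to $-1$, its preimage in $K'$ consists of four circles of
length 2. So $K'$ is obtained from these circles by attaching compact
orientable surfaces, with each boundary component attached by a homeomorphism.

Replace each circle by a solid torus and each surface by its product with an
interval, and glue along disjoint longitudinal annuli. The result is a
3-manifold homotopy equivalent to $K'$. Hence $\actdim(G')^k\le3k$, and Lemmas
\ref{tripod}(1), \ref{product} and \ref{bu} give equality. Finally,
$\updim G^k=\updim (G')^k\le3k$.
\end{proof}

\section{$BS(1,2)$ and the other untwisted groups}\label{s:untwisted}

We return to the notation of Section \ref{s:twisted}. In $BS(1,2)$ the element
$a$ exchanges the two upward edges at $v_0$ and fixes the downward edge. But it
permutes the four vertices two steps above $v_0$ cyclically, so this small
tripod does not extend to an invariant tripod with long legs. The next lemma
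turns this observation into a barrier.

\begin{lemma}\label{three}
If $G=BS(p,q)$ is not twisted, then $K$ has a 3-barrier.
\end{lemma}

\begin{proof}
Define a character $\chi:G\to S^1\subset\C$ as follows. If $p=1$, let $\chi$ be
trivial. Otherwise $\nu(p)=\nu(q)=v$, and we set $\chi(a)=\exp(2\pi i/2^v)$ and
$\chi(t)=1$. In the second case $2^{v+1}$ divides $q-p$. So in both cases
$\chi$ is the square of a character of $G$.

\smallskip\noindent
{\it Claim.} Let $z,z'\in T$ be at distance 4. If $g\in G$ fixes $z$ and $z'$,
then $\chi(g)=1$. If $g$ exchanges them, then $\chi(g)=-1$.
\smallskip

In the first case $g$ fixes an edge, so it is conjugate to a power of $a^q$,
and $\chi(a^q)=1$. In the second case $g$ reverses the segment $[z,z']$. No
element of $G$ reverses an edge, so the midpoint is a vertex. After conjugating
we may assume that it is $v_0$ and that $g=a^m$. Then $g$ exchanges two upward
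or two downward edges at $v_0$.

If $p>1$, this says that one of $p,q$ divides $2m$ but not $m$. So
$\nu(m)=v-1$ and $\chi(g)=-1$. If $p=1$, each vertex has only one downward
edge, so $z$ and $z'$ are vertices two steps above $v_0$. All such vertices
have stabilizer $\langle a^{q^2}\rangle$. Since $g^2$ fixes $z$, we get
$q^2\mid2m$ and hence $q\mid m$. But then $g$ fixes every edge at $v_0$. So the
second case does not occur when $p=1$, and the claim is proved.

The set $\Sigma=\{(z,z')\in T\times T: d(z,z')=4\}$ is a graph on which
$G\times\langle\tau\rangle$ acts. Let this group act on $S^1$, with $G$ acting
through $\chi$ and $\tau$ acting by $-1$. By the claim, the stabilizer of each
point of $\Sigma$ acts trivially on $S^1$. Since $S^1$ is connected, we can
subdivide $\Sigma$ and construct an equivariant map $\sigma_0:\Sigma\to S^1$,
first on orbits of vertices and then on orbits of edges.

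Define $\sigma:T\times T\to\C$ to be 0 when $d(z,z')\le4$. Otherwise let
$\sigma(z,z')$ be $d(z,z')-4$ times the value of $\sigma_0$ on the middle
subsegment of length 4 of $[z,z']$. For $w=(x,z)$ and $w'=(x',z')$ in $\tK$ set
$$s_0(w,w')=\Bigl((p/q)^{(h(z)+h(z'))/2}(x-x'),\ \sigma(z,z')\Bigr)
\in\R\oplus\C.$$
This map is continuous and odd, and it is equivariant with respect to the
representation $\rho=1\oplus\chi:G\to SO(3)$. Its zero set is
$\{x=x',\ d(z,z')\le4\}$, which is compact modulo $G$.

It remains to make the map invariant. Since $\chi$ is a square, the flat
$SO(3)$-bundle over $K$ defined by $\rho$ has $w_2=0$. As $\dim K=2$, it is
trivial. So there is a continuous map $\theta:\tK\to SO(3)$ with
$\theta(gw)=\theta(w)\rho(g)^{-1}$. Let $\mu(w,w')\in\R\times T$ be the point
obtained by taking midpoints in both coordinates. Then $\mu$ is symmetric and
equivariant, and
$$s(w,w')=\theta(\mu(w,w'))\,s_0(w,w')$$
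descends to a 3-barrier defined on all of $P$.
\end{proof}

\begin{remark}
These groups are not 3-manifold groups, so some restriction on $n$ is necessary
in Theorem \ref{barrier}. The examples are related to the failure of the
deleted product criterion for solenoids in the plane \cite{rs}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\G$ contains a product $G_1'\times\cdots\times G_k'$, where $G_i'$
is normal and of finite index in $BS(p_i,q_i)$. By Lemmas \ref{weights} and
\ref{product}, the classifying space of this product has an obstructor bundle
of weight $4j+3(k-j)$. So $\actdim\G\ge3k+j$ by Lemma \ref{bu}.

For the upper bound we may assume that $\G$ is the whole product. Put
$n=3k+\max(j,1)$. If $k=1$, then $n=4$ is twice the dimension of $K$ and there
is nothing to prove. Otherwise $K=K_1\times\cdots\times K_k$ has dimension
$d=2k\ge4$. It has an $n$-barrier by Lemma \ref{three} and Example \ref{basic}.
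Since $2n\ge6k+2=3d+2$, Theorem \ref{barrier} gives $\actdim\G\le n$.
\end{proof}

\section{Proof of Theorem \ref{barrier}}

From now on $\dim K\le d$, $d\ge3$ and $2n\ge3d+2$. These inequalities imply
$n\ge d+3$. A map is {\it $m$-connected} if it is bijective on $\pi_i$ for
$i<m$ and surjective on $\pi_m$. The theorem follows from two lemmas.

\begin{lemA}
Suppose there are a compact connected parallelizable smooth $n$-manifold $M$,
possibly with boundary, and maps $i:K\to M$ and $r:M\to K$ with $ri\simeq id$.
Then $\actdim\G\le n$.
\end{lemA}

\begin{lemB}
If $K$ has an $n$-barrier, then such $M$, $i$ and $r$ exist.
\end{lemB}

\begin{proof}[Proof of Lemma A]
We use two classical results.
\begin{itemize}
\item Surgery below the middle dimension \cite[Theorem 1.2]{wall:book}. A map
from a compact framed $n$-manifold to a finite complex can be made
$m$-connected, provided $2m\le n$, by finitely many surgeries on interior
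spheres of dimension $<m$.
\item The Stallings--Wall embedding theorem \cite{stallings,wall:thick}. If $K$
is a finite complex of dimension $\le d\le n-3$ and $K$ admits a
$(2d-n+1)$-connected map to an $n$-manifold, then that manifold contains a
compact $n$-dimensional submanifold homotopy equivalent to $K$.
\end{itemize}
We may assume that $i$ is smooth on simplices and has image in the interior of
$M$. Put $m=2d-n+2$. Then
$$2m\le d+2\le n\qquad\text{and}\qquad (m-1)+d<n.$$
By the first inequality, we can make $r$ $m$-connected by surgery. By the
second, each sphere can be moved off $i(K)$ before the surgery is performed. So
$i$ survives, and we still have $ri\simeq id$. It follows that $i$ is now
$(m-1)$-connected. The embedding theorem gives an $n$-manifold homotopy
equivalent to $K$, and $\G$ acts on the universal cover of its interior.
\end{proof}

\section{Proof of Lemma B}

We will find a map $f:K\to\R^n$ that has no double points on the frontier of a
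neighborhood of the zero set of the barrier. We will then glue $K$ to itself
along the double points inside this neighborhood, and thicken the result.

Call a map from a compact polyhedron of dimension $\le a<n$ to $\R^n$ {\it
generic} if it is linear on the simplices of some triangulation and the
coordinates of the images of the vertices are algebraically independent. Every
map can be approximated by generic maps. For a generic map, the closure of the
set of points that share their image with another point is a subpolyhedron of
dimension $\le2a-n$. If $3a<2n$, then no three points have the same image.

\begin{lemma}\label{dual}
Let $A$ be a nonempty compact polyhedron of dimension $\le a$, where
$1\le a\le n-3$, and let $f:A\to\R^n$ be generic. Then the map
$$\R^n\setminus f(A)\to\Map(A,S^{n-1}),\qquad
v\mapsto\Bigl(y\mapsto\frac{v-f(y)}{|v-f(y)|}\Bigr),$$
is $(2n-2a-3)$-connected.
\end{lemma}

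\begin{proof}
Write $L=f(A)$, $C=\R^n\setminus L$ and $Q=\Omega^\infty\Sigma^\infty$. The map
factors through $\Map(L,S^{n-1})$. By Spanier--Whitehead duality
\cite{spanier}, the composition
$$C\to\Map(L,S^{n-1})\to\Map(L,QS^{n-1})$$
is equivalent to the stabilization map $C\to QC$. The space $C$ is
$(n-a-2)$-connected by general position. So by Freudenthal's theorem the
composition is $(2n-2a-3)$-connected, and the second map is
$(2n-3-a)$-connected. Since $a\ge1$, the first map is $(2n-2a-3)$-connected.

The map $A\to L$ is a homeomorphism outside subpolyhedra of dimension
$\le2a-n$. So up to homotopy $L$ is obtained from $A$ by attaching cells of
dimension $\le2a-n+1$. Hence $\Map(L,S^{n-1})\to\Map(A,S^{n-1})$ is
$(2n-2a-2)$-connected, and the lemma follows.
\end{proof}

The next lemma is a version of the disjunction theorems of
\cite{weber,skopenkov}. We include a proof because $2n=3d+2$ is just outside
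the usual range. What saves us is the bound on the dimension of $E$.

\begin{lemma}\label{disjoin}
Let $E$ be a symmetric subcomplex of the product cell complex $K\times K$ that
misses the diagonal and has dimension $\le2d-1$. If there is an odd map
$\Phi:E\to S^{n-1}$, then there is a generic map $f:K\to\R^n$ with
$f(x)\ne f(y)$ for all $(x,y)\in E$.
\end{lemma}

\begin{proof}
We define $f$ one simplex at a time, in order of increasing dimension. Suppose
that $f$ is defined on a subcomplex $K_0$, and put $E_0=E\cap(K_0\times K_0)$.
The inductive hypothesis is that
$$\hat f(x,y)=\frac{f(x)-f(y)}{|f(x)-f(y)|}$$
is defined on $E_0$ and is homotopic there to $\Phi$ through odd maps. This
hypothesis is preserved by small perturbations, so we may assume that $f$ is
generic. After a homotopy of $\Phi$ through odd maps, we may also assume that
$\Phi=\hat f$ on $E_0$.

Let $\sigma$ be the next simplex, and let $A$ be the union of the simplices
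$\sigma'$ of $K_0$ with $\sigma\times\sigma'\subset E$. If $A$ is empty, extend
$f$ arbitrarily. Otherwise note that $A$ is disjoint from $\sigma$. Also
$\dim A\le d-1$, because $\dim\sigma'\le\dim\sigma$ and
$\dim\sigma+\dim\sigma'\le2d-1$. Adding $\sigma$ to $K_0$ adds to $E_0$ the two
disjoint sets $\sigma\times A$ and $A\times\sigma$, attached along
$\partial\sigma\times A$ and $A\times\partial\sigma$.

The restriction of $\Phi$ to $\sigma\times A$ gives a map
$\sigma\to\Map(A,S^{n-1})$, and $f|\partial\sigma$ is a lift of its boundary to
$\R^n\setminus f(A)$. By Lemma \ref{dual} with $a=d-1$, the map
$\R^n\setminus f(A)\to\Map(A,S^{n-1})$ is $(2n-2d-1)$-connected, and
$2n-2d-1>d\ge\dim\sigma$. So $f|\partial\sigma$ extends to a map
$\sigma\to\R^n\setminus f(A)$ for which $\hat f$ is homotopic to $\Phi$ on
$\sigma\times A$, relative to $\partial\sigma\times A$. Extending this homotopy
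to $A\times\sigma$ by symmetry completes the inductive step.
\end{proof}

Let $\pi:P\to K\times K$ be the covering projection.

\begin{lemma}\label{inject}
If $K$ has an $n$-barrier, then it has an $n$-barrier $s:U\to\R^n$ such that
$\pi$ is injective on $U$.
\end{lemma}

\begin{proof}
Choose a compact $\tau$-invariant polyhedral neighborhood $N_0\subset U$ of the
zero set of $s$. Any odd map close enough to $s$ on $N_0$ has no zeros on the
frontier of $N_0$, so it is a barrier on the interior. We may therefore assume
that $s$ is piecewise linear on $N_0$.

The points of $N_0\setminus\Delta$ that lie over the diagonal of $K\times K$
form a compact polyhedron of dimension $\le d<n$, on which $\tau$ acts freely.
After a small odd piecewise linear perturbation, $s$ has no zeros there.

Now consider the pairs $(z,z')$ of distinct points of $N_0$ with
$\pi(z)=\pi(z')$. They form a compact polyhedron $D$ of dimension $\le2d$. Call
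such a pair {\it bad} if $s(z)=s(z')=0$. By the previous paragraph there is an
open neighborhood of the diagonal over which there are no bad pairs, and this
persists under small perturbations. For each of the remaining pairs, the four
points $z,z',\tau z,\tau z'$ are distinct. By compactness we can choose odd
piecewise linear functions $\phi_1,\dots,\phi_l:N_0\to\R$ such that the vectors
$(\phi_i(z))_i$ and $(\phi_i(z'))_i$ are linearly independent for every such
pair.

The parameters $(c_1,\dots,c_l)\in(\R^n)^l$ for which one of these pairs is bad
for $s+\sum\phi_ic_i$ lie in a semialgebraic set of dimension at most
$2d+n(l-2)<nl$. So a small perturbation removes all bad pairs. The local
homeomorphism $\pi$ is now injective on the compact zero set of $s$. Hence it
is injective on a $\tau$-invariant open neighborhood of this set, which we take
as $U$.
\end{proof}

\begin{proof}[Proof of Lemma B]
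Let $s:U\to\R^n$ be as in Lemma \ref{inject}, with zero set $Z$. We identify
$U$ with its image in $K\times K$, a symmetric open neighborhood of the
diagonal. Subdivide $K$ so finely that the union $N$ of all closed cells
$\sigma\times\sigma'$ that meet $Z$ is contained in $U$. Then $Z$ lies in the
interior of $N$.

The frontier $E$ of $N$ is a symmetric subcomplex that misses $Z$, and hence
misses the diagonal. Each of its cells is a proper face of a cell not contained
in $N$, so $\dim E\le2d-1$. Apply Lemma \ref{disjoin} to $\Phi=s/|s|$. We
obtain a generic map $f:K\to\R^n$ such that the set
$$F=\{(x,y)\in K\times K: f(x)=f(y)\}$$
misses $E$. Thus $F\cap N$ is both open and closed in $F$.

Write $x\sim y$ if $(x,y)\in F\cap N$. This relation is reflexive and
symmetric. It is transitive because $3d<2n$, so that no three points have the
same image. Subdivide $K$ and $f(K)$ to make $f$ simplicial. Since $F\cap N$ is
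open and closed in $F$, the relation identifies entire simplices in pairs. So
the quotient $K'=K/{\sim}$ is a compact polyhedron, and $f$ induces a piecewise
linear map $f':K'\to\R^n$. Let $i:K\to K'$ be the quotient map.

\smallskip\noindent
{\it Claim.} $f'$ is locally injective.
\smallskip

Otherwise there are pairs $(x_m,y_m)\in F\setminus N$ such that $i(x_m)$ and
$i(y_m)$ converge to the same point. A subsequence converges to a pair $(x,y)$
with $x\sim y$. This contradicts the fact that $F\cap N$ is open in $F$.

\smallskip\noindent
{\it Claim.} There is a map $r:K'\to K$ with $ri\simeq id$.
\smallskip

Here we use the fact that $N$ is also a subset of $P$. If $x\sim y$ and
$\tilde x\in\tK$ lies over $x$, then there is exactly one $\tilde y$ over $y$
such that $(\tilde x,\tilde y)$ represents a point of $N\subset P$. The
resulting bijection between the fibers over $x$ and $y$ commutes with $\G$ and
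depends continuously on $(x,y)$. It is the identity when $x=y$, since
$\Delta\subset N$. It is replaced by its inverse when $x$ and $y$ are
exchanged, since $\tau N=N$. Gluing the fibers by these bijections gives a
principal $\G$-bundle over $K'$ whose pullback to $K$ is $\tK$. Let $r$ be its
classifying map. Then $ri$ classifies $\tK\to K$, so it is homotopic to the
identity. This proves the claim.

\smallskip
By the first claim, $K'$ has an open regular neighborhood $M_0$ that is an
$n$-manifold immersed in $\R^n$. The immersion makes $M_0$ smooth and
parallelizable. Since $M_0$ retracts to $K'$, the map $r$ extends over it. Take
for $M$ any compact connected smooth $n$-dimensional submanifold of $M_0$ that
contains $K'$.
\end{proof}

Theorem \ref{main} leaves two possible values when $j=0$. For $k=1$ the value
is 4. For $k\ge2$ our methods do not decide between them. There is a
$3k$-barrier, but in dimension $3k$ a generic map of $K$ can have triple
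points, and the proof of Theorem \ref{barrier} breaks down.

\vskip .2cm
\noindent
{\bf Question:} Is there a $k\ge2$ such that $BS(1,2)^k$ acts properly
discontinuously on a contractible manifold of dimension $3k$?

\end{document}
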